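# Short proofs of the fairness bounds for indivisible chores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Chen and Doan bounded how well four fairness criteria for indivisible chores approximate one another, and how much efficiency each criterion costs. We give a short, self-contained proof of all their main results. Their three hardest bounds, with constants 4/3, 7/6 and 5/4, take about a page together and need no nested case analysis or calculus. The same arguments close several of their gaps.

## 1. Introduction

### Definitions

There are $n\ge2$ agents and a finite set $E$ of chores. Agent $i$ has a monotone cost function $c_i$ with $c_i(\emptyset)=0$. Costs are additive or submodular, and hence subadditive. An allocation partitions $E$ into bundles $A_1,\dots,A_n$, which may be empty. We write $S+e$ and $S-e$ for adding and removing a chore.

Fix an agent with cost function $c$ and bundle $A$, and write $L=c(A)$. Let $\mu_k(S)$ be the minimum, over partitions of $S$ into $k$ parts, of the cost of the costliest part. Then $\mu_k$ is monotone in $S$, and
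$$\mu_k(S)\ge c(S)/k,\qquad \mu_k(S)\ge c(e)\quad(e\in S).$$

For $\alpha\ge1$, an allocation satisfies a criterion below if its condition holds for every agent and every other bundle $B$.

- **$\alpha$-EF:** $L\le\alpha c(B)$.
- **$\alpha$-EF1:** $A$ is empty, or $c(A-e)\le\alpha c(B)$ for some $e\in A$.
- **$\alpha$-EFX:** $c(A-e)\le\alpha c(B)$ for every $e\in A$ with $c(e)>0$.
- **$\alpha$-MMS:** $L\le\alpha\mu_n(E)$.
- **$\alpha$-PMMS:** $L\le\alpha\mu_2(A\cup B)$.

We omit $\alpha$ when it is 1. Every allocation is $n$-MMS and 2-PMMS. For $n=2$, MMS and PMMS coincide.

The *factor* of a criterion $F$ for a criterion $G$ is the least $\beta$ such that every $F$ allocation among $n$ agents is $\beta$-$G$. It is infinite if there is no such $\beta$.

For prices, normalize $c_i(E)=1$. The *social cost* of an allocation is $\sum_i c_i(A_i)$, and $w$ denotes its minimum. The *price* of $F$ is the supremum of the least social cost of an $F$ allocation divided by $w$, over instances that have an $F$ allocation. If $w=0$, the optimum satisfies every criterion, and the ratio is taken to be 1.

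### Results

The main results of Sun, Chen and Doan [1] are the factors in their Figure 1 and the prices in their Table 1. Theorems 1 and 2 contain all of these bounds. Throughout, $h=\lceil n/2\rceil$.

**Theorem 1 (connections).** Parts (a)–(e) concern additive costs.

**(a)** Put $k=n$ for MMS and $k=2$ for PMMS. The factors of $\alpha$-EF, $\alpha$-EF1 and $\alpha$-EFX are, respectively,
$$\frac{k\alpha}{\alpha+k-1},\qquad \frac{k\alpha+k-1}{\alpha+k-1},\qquad \max_{r\in\{1,\dots,k\}}\min\{r,g(r)\},$$
where $g(r)=\dfrac{k\alpha}{\alpha+(k-1)(1-1/r)}$. The last factor equals $\frac{4\alpha}{2\alpha+1}$ for $k=2$, and always lies between
$$\max\Big\{\frac{2k\alpha}{2\alpha+2k-3},\frac{2k}{k+1}\Big\}\quad\text{and}\quad\min\Big\{\frac{2k\alpha}{2\alpha+k-1},\frac{k\alpha+k-1}{\alpha+k-1}\Big\}.$$

**(b)** $\alpha$-EFX implies $\alpha$-EF1, and PMMS implies EFX.

**(c)** EF1 has infinite factor for EFX. For $\alpha>1$, $\alpha$-PMMS has infinite factor for EF1 and EFX. For $n\ge3$, MMS has infinite factor for EF1 and EFX, and factor 2 for PMMS.

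**(d)** For $1<\alpha<3/2$, the factor of $\alpha$-PMMS for MMS lies between
$$\frac{n\alpha}{\alpha+(n-1)(2-\alpha)}\quad\text{and}\quad\frac{n\alpha}{\alpha+(n-1)(1-\alpha/2)}.$$

**(e)** The factor of PMMS for MMS lies between $\frac{2h}{h+1}$ and $\frac{2n}{n+1}$. It equals $4/3$ for $n=3$.

**(f)** For submodular costs, (c) and the first implication of (b) still hold. Each of $\alpha$-EF, $\alpha$-EF1 and $\alpha$-EFX has factor $n$ for MMS and factor 2 for PMMS. PMMS has infinite factor for EF1 and EFX. The factor of $\alpha$-PMMS for MMS is $\min\{n,\alpha h\}$.

**Theorem 2 (prices).** The prices are as follows. An interval gives a lower and an upper bound.

| | $n=2$, additive | $n=2$, submodular | $n\ge3$, additive | $n\ge3$, submodular |
|---|---|---|---|---|
| EF1 | $5/4$ | $3$ | $\infty$ | $\infty$ |
| EFX | $2$ | $4$ | $\infty$ | $\infty$ |
| PMMS | $2$ | $3$ | $\infty$ | $\infty$ |
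| $\frac32$-PMMS | $7/6$ | $[\frac43,\frac73]$ | $\infty$ | $\infty$ |
| MMS | $2$ | $3$ | $[\frac{n+1}2,\,n^2-n+1]$ | $[\frac{n+1}2,\,n^2-n+1]$ |
| 2-MMS | $1$ | $1$ | $[\frac{n+4}6,\,\frac n2]$ | $[\frac{n+4}6,\,1+\frac{n(n-1)}2]$ |

The following further result is not needed for Theorems 1 and 2.

**Theorem 3.** For additive costs and every $n\ge2$, the factor of PMMS for MMS is exactly $2h/(h+1)$.

### Previous work

The best previous bounds I know for these questions are those of [1], and I know of no shorter proofs than the ones given there. For goods, the corresponding questions were studied in [2, 3], and Qin [4] recently determined the MMS guarantee of EFX and PMMS. Garg and Sharma [5] classify exact implications among many criteria. Wu, Zhang and Zhou [6] extend the price $5/4$ to weighted agents, a setting not treated here.

### What is new

The main contribution is to replace the three long proofs of [1].

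- **The factor 4/3** [1, Proposition 4.5]. The original proof occupies an appendix. It uses two extremal subsets, two slack parameters, and nested cases on bundle sizes. We find one expensive chore and delete it.
- **The price 7/6** [1, Proposition 6.3]. The original proof sorts chores by cost ratio, locates a threshold chore, and analyses three different allocations. We split one bundle in two and observe that either piece can be handed over.
- **The price 5/4** [1, Proposition 6.1]. The original proof analyses an algorithm with three exits and then optimizes a function of two variables. We keep its ratio ordering, which is also used in [3], but need only one stopping rule and the inequality $(3w-2)^2\ge0$.

In addition, one inequality and one family of examples give all six factors in Theorem 1(a), and one greedy lemma serves for both (d) and (e). The remaining short arguments largely follow [1], and several examples are trimmed versions of theirs. No result is used without proof.

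The exact EFX factor in Theorem 1(a) and Theorem 3 close gaps left in [1]. Theorem 2 improves these intervals from [1]:

- $[2,4]$, $[3,4]$ and $[\frac43,\frac83]$ for EF1, EFX and $\frac32$-PMMS with two submodular agents;
- $[\frac n2,n^2]$ for additive MMS;
- $[\frac{n+3}6,n]$ and $[\frac{n+3}6,\frac{n^2}2]$ for additive and submodular 2-MMS.

Two statements in [1] need adjustment. Proposition 4.6 there states the lower bound $\frac{2n+2}{n+3}$ on the factor of PMMS for MMS for all $n\ge4$, but its example assumes that $n$ is odd. For odd $n$ this is our $\frac{2h}{h+1}$, and Theorem 3 shows that it fails for even $n$. Also, Table 1 there prints the submodular EFX price as $[3,4)$. The corresponding proposition correctly says "at most 4", and the price equals 4.

## 2. The three main upper bounds

Costs are additive in this section.

### 2.1 PMMS implies 4/3-MMS for three agents

Zero-cost chores do not affect $\mu_k$. We may therefore pad a set with them whenever we need its costliest or second costliest chore.

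The first lemma is Graham's list-scheduling argument [7].

**Lemma 4.** If $T\subseteq S$ and every chore of $S\setminus T$ costs at most $\delta$, then
$$\mu_2(S)\le\max\Big\{\mu_2(T),\ \frac{c(S)+\delta}2\Big\}.$$

*Proof.* Start with an optimal split of $T$, and add each remaining chore $e$ to the currently cheaper side. That side then costs at most $\frac{c(S)-c(e)}2+c(e)\le\frac{c(S)+\delta}2$. ∎

**Lemma 5.** Let $A,B$ be disjoint, and let $L=c(A)$. Suppose that each chore of $A$ costs less than $L$, each chore of $B$ costs less than $L/2$, and $c(B)<2L/3$. Then $\mu_2(A\cup B)<L$.

*Proof.* The set $A$ has at least two chores of positive cost, so some $e\in A$ has $0<c(e)\le L/2$. Let $z$ be a costliest chore of $B$. The split $(A-e,\{e,z\})$ shows that $\mu_2(A+z)<L$. Every other chore of $B$ costs at most $c(B)/2<L/3$. Apply Lemma 4 with $T=A+z$ and $\delta=L/3$. ∎

**Proof of the bound 4/3.** Scale so that $\mu_3(E)=1$, and suppose that $L>4/3$. Let $B,C$ be the other bundles, with $c(B)\le c(C)$. Every chore costs at most $1<L$, and $c(B)\le(3-L)/2<2L/3$. By PMMS and Lemma 5, $B$ contains a chore $z$ with $c(z)\ge L/2$.

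In an optimal three-part partition of $E$, delete $z$ and merge the rest of its part with another part. This gives
$$L\le\mu_2(A\cup C)\le\mu_2(E-z)\le2-c(z)\le2-L/2.$$
Hence $L\le4/3$, a contradiction. ∎

### 2.2 The prices 7/6 and 5/4

Let $n=2$, and fix an allocation of minimum social cost $w$. If it is fair, there is nothing to prove. Otherwise, name the agents so that the criterion fails for agent 1, and let $S$ be her bundle.

Write $a=c_1$, $b=c_2$ and $d=b-a$. Moving a set $T\subseteq S$ to agent 2 raises the social cost by $d(T)$. Optimality and the identity $w=a(S)+1-b(S)$ give
$$d(e)\ge0\ \ (e\in S),\qquad d(S)=1-w,\qquad a(S)\le w.$$

**The price of $\frac32$-PMMS is at most 7/6.** Let $m\ge1/2$ be agent 1's value of $\mu_2(E)$. Then $w\ge a(S)>3m/2\ge3/4$.

Her optimal split of $E$ cuts $S$ into two pieces, each of $a$-cost at most $m$. Each piece therefore has $a$-cost greater than $m/2\ge1/4$, and so has $b$-cost greater than $1/4$.

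If agent 1 keeps either piece and hands over the other, she pays at most $m$, and agent 2 pays less than $3/4$. Both choices are thus $\frac32$-PMMS. The cheaper choice raises the social cost by at most
$$d(S)/2=(1-w)/2<w/6.\qquad∎$$

**The price of EF1 is at most 5/4.** Move the chores of $S$ to agent 2 in increasing order of $d(e)/a(e)$, placing those with $a(e)=0$ last. Stop as soon as agent 1 satisfies EF1.

Let $T$ be the set moved, $e$ the last chore moved, $K=S\setminus T$ the set kept, and $R=E\setminus(K+e)$. Before the last move, agent 1 held $K+e$ and violated EF1, so $a(K)>a(R)$. Hence
$$b(K)\ge a(K)>a(R)=1-a(K+e)\ge1-b(K+e)=b(R).$$
Thus agent 2, who now holds $R+e$, also satisfies EF1.

Since $a(K)>a(R)\ge1-a(S)$, we have $a(T)<2a(S)-1$. The ordering now gives
$$d(T)\le\frac{a(T)}{a(S)}\,d(S)\le\Big(2-\frac1w\Big)(1-w)=\frac w4-\frac{(3w-2)^2}{4w}\le\frac w4.\qquad∎$$

## 3. The rest of Theorem 1

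In upper bounds we may assume $L>0$. In examples we describe only the costs of the agent holding $A$. The other agents pay nothing for their own bundles, so they satisfy every criterion. An additive bundle is written as a list of costs.

**(a)** Let $S$ be the union of $A$ and $k-1$ other bundles, and scale so that $\mu_k(S)=1$. Then $c(S)\le k$, so one of those other bundles costs at most $(k-L)/(k-1)$. If removing cost $x$ from $A$ eliminates $\alpha$-envy toward that bundle, then
$$L-x\le\alpha\,\frac{k-L}{k-1}.\tag{1}$$

For EF take $x=0$, and for EF1 use $x\le1$. For EFX, let $A$ have $r$ chores of positive cost. Then $L\le r$, and we can take $x\le L/r$, which gives $L\le g(r)$. Values $r>k$ add nothing, because $g$ is decreasing and $g(k)\le k$. This proves the three upper bounds.

For tightness, choose $x_1,\dots,x_k\in[0,1]$ with sum $L$. Let $A$ consist of the nonzero $x_j$, and let every other bundle be
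$$\Big(\frac{1-x_1}{k-1},\dots,\frac{1-x_k}{k-1}\Big).\tag{2}$$
Grouping chores by their index shows that $\mu_k(S)=1$. Every other bundle costs exactly $(k-L)/(k-1)$, so (1) is now also sufficient for fairness. Let $L$ be the claimed factor, and choose:

- for EF, all $x_j=L/k$;
- for EF1, $x_1=1$ and all other $x_j=(L-1)/(k-1)$;
- for EFX, with a maximizing $r$, exactly $r$ entries equal to $L/r$ and the others zero.

The stated estimates for EFX follow from the EF1 bound, the monotonicity of $g$, and
$$g(2)=\frac{2k\alpha}{2\alpha+k-1}\ge\frac{2k}{k+1},\qquad g(k)=\frac{k\alpha}{\alpha+k-2+1/k}\ge\frac{2k\alpha}{2\alpha+2k-3}.$$

**(b)** If $L>0$, then $A$ has a chore of positive cost, which proves the first implication. For the second, suppose that $e\in A$ has $c(e)>0$ and $c(A-e)>c(B)$. Then both $A-e$ and $B+e$ cost less than $L$, contradicting PMMS.

**(c)** By (b), three examples suffice.

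- Take $A=(1,\varepsilon)$ and every other bundle $(\varepsilon)$. This is EF1, but is not $\beta$-EFX for $\beta<1/\varepsilon$.
- Take $A=(1,\alpha-1)$ and every other bundle empty. This is $\alpha$-PMMS, but is not $\beta$-EF1 for any $\beta$.
- For $n\ge3$, take $A=(1,1)$, one bundle $(2)$, and the others empty. This is MMS. It is not $\beta$-EF1 for any $\beta$, nor $\beta$-PMMS for $\beta<2$.

**(d)** Scale so that $\mu_n(E)=1$, and choose another bundle $B$ with $c(B)\le(n-L)/(n-1)$. Apply Lemma 4 to $A\cup B$, with $T=A$ and $\delta=c(B)$. Then apply it to $A$, with $T$ its two costliest chores and $\delta=L/3$. We get
$$\frac L\alpha\le\mu_2(A\cup B)\le\max\Big\{1,\ \frac{2L}3,\ \frac L2+\frac{n-L}{n-1}\Big\}.$$
The middle term is less than $L/\alpha$. Comparing $L/\alpha$ with the last term gives the claimed upper bound. Comparing it with the first gives the stronger bound $L\le\alpha$.

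For the lower bound, use (2) with $k=n$, all $x_j=L/n$, and $L$ equal to the claimed lower bound. Then $\mu_2(A\cup B)\ge c(A\cup B)/2=L/\alpha$ for every other bundle $B$.

**(e)** The upper bounds follow from (a), (b) and Section 2.1.

For the lower bound, take $A=(h,h)$, $n-2$ bundles $(h)$, and one bundle of $2h-1$ unit chores. The union of $A$ with another bundle either consists of three chores of cost $h$, or has integer costs totalling $4h-1$. Either way $\mu_2\ge2h$, so the allocation is PMMS. Since $2h-1\le n$, we have $\mu_n(E)\le h+1$.

**(f)** The first implication of (b) uses only subadditivity, and the examples in (c) are submodular. Grouping the parts of an optimal $n$-part partition into two groups gives $\mu_2(E)\le h\mu_n(E)$. Hence $\alpha$-PMMS implies $\alpha h$-MMS. The other upper bounds hold for every allocation.

For the lower bounds, arrange the chores in $r$ rows and $n$ columns, with the columns as bundles. Give the chores of $A$ weight $\theta\le1$ and all other chores weight 1. Let $c(X)$ be the sum, over the rows that meet $X$, of the largest weight that $X$ has in that row. This cost is submodular, the allocation is EF, and $L=r\theta$.

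- For $r=2$ and $\theta=1$, we have $L=2$ and $\mu_2(A\cup B)=1$.
- For $r=n$, we have $\mu_n(E)=1$ and $\mu_2(A\cup B)\ge\mu_2(B)=h$. Taking $\theta=1$ gives $L=n$. Taking $\theta=\min\{1,\alpha h/n\}$ gives an $\alpha$-PMMS allocation with $L=\min\{n,\alpha h\}$.

Finally, let $A=E$ consist of two chores, and let $c(X)=\min\{1,|X|\}$. This allocation is PMMS and MMS, but is not $\beta$-EF1 for any $\beta$. ∎

## 4. The rest of Theorem 2

Write $m_i\ge1/n$ for agent $i$'s value of $\mu_n(E)$.

### Upper bounds

We may assume that a fixed optimal allocation violates the criterion in question. For 2-MMS with $n=2$ this cannot happen, so that price is 1.

**PMMS and EFX, two additive agents.** The optimum is not PMMS, so $w>1/2$. Say $m_1\le m_2$. Let agent 1 split $E$ optimally, and let agent 2 choose her cheaper part. They pay at most $m_1$ and $1-m_2\le m_2$, respectively. The result is PMMS, hence EFX, and costs at most $1<2w$.

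**EF1 and EFX, two submodular agents.** By subadditivity, an envious agent pays more than $1/2$, so $w>1/2$. Every allocation costs at most $2<4w$.

For EF1, run the moving procedure of Section 2.2 in any order. Again $a(K)>a(R)$. If $b(R)\le b(K)$, then $(K,R+e)$ is EF1. Otherwise $(R,K+e)$ is EF1. In both cases agent 1 pays at most $a(K)\le w$, so the social cost is at most $w+1<3w$.

**$\alpha$-MMS, submodular agents.** Some agent $i$ has $w>\alpha m_i\ge\alpha/n$. Every $\alpha$-MMS allocation costs at most $\alpha m_i+n-1<w+n-1$. The price is therefore at most
$$1+\frac{n(n-1)}\alpha.$$
This gives the entries $3$, $7/3$, $n^2-n+1$ and $1+n(n-1)/2$.

**2-MMS, additive agents.** Here $w>2/n$, so it suffices to find a 2-MMS allocation of social cost at most 1. We average round robin over picking orders, as in [1, 8].

Let the agents take turns picking a cheapest remaining chore. List one agent's costs as $y_1\le y_2\le\cdots$. If she picks $j$-th in each round, she pays at most $Y_j=y_j+y_{j+n}+\cdots$. Each term of $Y_j$ except the last is at most the average of the next $n$ entries in her list. Thus $Y_j\le1/n+\max_t y_t$, and every picking order gives a 2-MMS allocation.

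Since $\sum_jY_j=1$, her average cost over the $n$ cyclic orders is at most $1/n$. So one of these orders has social cost at most 1.

### Lower bounds

Below, $\varepsilon$ decreases to 0. Additive examples also serve in the submodular setting.

**The price 5/4.** Take $a=(\frac13+\varepsilon,\frac13+\varepsilon,\frac13-2\varepsilon)$ and $b=(\frac12,\frac12,0)$. Then $w\to2/3$. Under EF1, agent 1 cannot hold both of the first two chores, so the social cost is at least $5/6$.

**The price 2, and the submodular PMMS price 3.** Take $a=(\frac12,\frac12-\varepsilon,\varepsilon)$ and $b=(\frac12,\varepsilon,\frac12-\varepsilon)$. Then $w=\frac12+2\varepsilon$. Under EFX or PMMS, the holder of the first chore holds nothing else, so the social cost is 1.

Now let $b(X)$ be the total weight of $X$ under the weights $(1-\varepsilon,\varepsilon,1-2\varepsilon)$, capped at 1. This is submodular, $m_2=1-\varepsilon$, and still $w\le\frac12+2\varepsilon$. The PMMS allocations are again those that isolate the first chore. They now cost $\frac32-\varepsilon$.

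**The submodular EF1 and EFX prices.** Take two red and two blue chores. An agent pays one fee for each colour present in her bundle. The red and blue fees are $(\frac12+\varepsilon,\frac12-\varepsilon)$ for agent 1 and $(1-\varepsilon,\varepsilon)$ for agent 2. Thus $w\le\frac12+2\varepsilon$.

An agent with both red chores violates EF1, so EF1 costs at least $3/2$. Once the red chores are separated, an agent with both blue chores violates EFX. The EFX allocations are therefore those that separate both colours, and they cost 2.

**The infinite prices.** For $n\ge3$, take $c_1=(\varepsilon,\varepsilon,1-2\varepsilon)$ and $c_i=(\frac12,\frac12,0)$ for $i>1$. Then $w=2\varepsilon$, and giving the chores to distinct agents is PMMS. An allocation of social cost below $1/2$ gives agent 1 exactly the first two chores and leaves some bundle empty. It is therefore neither EF1 nor $\frac32$-PMMS.

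**The remaining entries.** Take an integer $r$ with $\alpha<r\le n$, and put $x=\frac\alpha{rn}+\varepsilon$. For agent 1 there are $r$ *special* chores of cost $x$, another $r$ chores of cost $\frac1n-x$, and $n-r$ chores of cost $\frac1n$. Thus $m_1=1/n$. Every other agent pays $1/r$ for each special chore and nothing for the rest. So $w\le rx$.

An MMS allocation exists: give the special chores to distinct agents and everything else to agent 2. Under $\alpha$-MMS, agent 1 cannot hold all the special chores, so the social cost is at least $(r-1)x+1/r$. The price is therefore at least
$$1-\frac1r+\frac n{r\alpha}.$$
The choices $(n,r,\alpha)=(2,2,\frac32)$, $(n,2,1)$ and $(n,3,2)$ give $\frac76$, $\frac{n+1}2$ and $\frac{n+4}6$.

Finally, modify the first of these instances so that agent 2 pays 1 for any set containing a special chore, and 0 otherwise. Giving her everything is PMMS. Every $\frac32$-PMMS allocation costs at least 1, while $w\le2x\to3/4$. This gives the submodular lower bound $4/3$. ∎

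## 5. Proof of Theorem 3

The case $n=2$ is trivial. Theorem 1(e) gives the lower bound and the case $n=3$. Let $n\ge4$, scale so that $\mu_n(E)=1$, and fix a partition of $E$ into $n$ *parts* of cost at most 1. Suppose that a PMMS allocation has $L>\frac{2h}{h+1}\ge\frac43$.

Call a chore *heavy* if it costs at least $L/2$. Heavy chores lie in distinct parts, and the rest of such a part costs at most $s=1-L/2$. Note that $s>0$ by Theorem 1(e). Call a bundle other than $A$ *light* if it has no heavy chore, and let $t$ be the number of light bundles.

Let $e$ be a cheapest chore of positive cost in $A$, and put $q=c(e)\le L/2$. By EFX, every other bundle costs at least $L-q\ge L/2$. By Lemma 5, every light bundle costs at least $2L/3$.

**Case 1: $t\le1$.** Delete one heavy chore from each of $n-2$ bundles other than $A$. This leaves two parts of cost at most 1 and $n-2$ parts of cost at most $s$. Together they contain $A$ and one other whole bundle. Divide the parts of each kind as evenly as possible between two sides. PMMS then gives
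$$L\le1+(h-1)(1-L/2).$$
Hence $L\le\frac{2h}{h+1}$, a contradiction.

**Case 2: $t\ge2$ and $n\ge5$.** Now $L>3/2$. Some other bundle costs less than 1, so $q>L-1>s$.

Choose one heavy chore from each of the $n-1-t$ other bundles that are not light. All unchosen chores costing more than $s$ lie in the $t+1$ parts that contain no chosen chore. Those in $A$ already have total cost $L>1$. Hence, for some light bundle $B$, the set $M=\{z\in B:c(z)>s\}$ has $c(M)<1<2L/3$.

Lemma 5 gives $\mu_2(A\cup M)<L$. PMMS and Lemma 4 then give $L\le(L+c(B)+s)/2$, so $c(B)\ge3L/2-1$. Summing over $A$, $B$, a second light bundle and the remaining bundles, we obtain
$$n\ge L+\Big(\frac{3L}2-1\Big)+\frac{2L}3+(n-3)\frac L2.$$
Thus $L\le\frac{6(n+1)}{3n+10}$. This is less than $3/2$ for $n=5$, and at most $\frac{2n}{n+2}\le\frac{2h}{h+1}$ for $n\ge6$, a contradiction.

**Case 3: $t\ge2$ and $n=4$.** Since $c(E)\le4<3L$, it suffices to show that $c(E)\ge3L$. If $q\le L/3$, this follows from $c(E)\ge L+3(L-q)$. So assume that $q>L/3$.

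Let $B$ be light. If two of its chores cost at least $q$, then $c(B)\ge2q$. Otherwise, put its costliest chore with $e$ and its second costliest with $A-e$. Both sides cost less than $L$, and each remaining chore of $B$ costs at most $c(B)/3$. PMMS and Lemma 4 give $L\le(L+\frac43c(B))/2$, so $c(B)\ge3L/4$.

There are at least two light bundles, so
$$c(E)\ge L+(L-q)+2\min\{2q,\tfrac34L\}=\min\{2L+3q,\ \tfrac72L-q\}\ge3L.\qquad∎$$
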